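# Exact transport in holographic nodal line semimetals

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all first-order transport coefficients of a class of neutral holographic nodal line semimetals, at any temperature and on both sides of the topological transition. The stress tensor is not symmetric and has seven viscosities, all of which we express in terms of horizon data. This proves that the mixed shear viscosity equals $s/4\pi$, as numerical work had suggested. The in-plane thermal conductivity and momentum susceptibility follow from a single static equation, which also yields two-sided bounds. The in-plane thermal Drude weight is always smaller than the out-of-plane one. In the topological phase it vanishes as $T^3$, and we trace a previously reported $1/T$ divergence to a contact term. We give the resulting sound and shear modes. We also prove that the zero-temperature fermion spectrum contains infinitely many nodal lines, and find the limiting ratio of their radii.

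## 1 Introduction

In a nodal line semimetal (NLSM) the valence and conduction bands touch on a loop in momentum space. The simplest example is a Dirac fermion of mass $M$ coupled to a constant antisymmetric tensor $b_{xy}=b$, which has a nodal circle for small enough $|M/b|$ [2]. Screening in such materials is poor, and strong correlations have been reported in ZrSiSe [3]. Liu and Sun modelled the strongly coupled regime holographically, with a massive two-form dual to the operator sourced by $b$ [4]. Liu and Wu gave a self-dual variant [5].

Rodgers, Mauri, Gürsoy and Stoof [1] studied transport in this setting. They showed that the conserved stress tensor is not symmetric, and obtained the electrical conductivities and $\eta_{xy,xy}=s/4\pi$ analytically. The other three shear viscosities and the in-plane thermal conductivity were computed numerically, at $M=0$ only. They left four questions open:

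- whether $\eta_{xz,zx}$ is exactly $s/4\pi$;
- how the viscosities behave as $T\to0$;
- what the hydrodynamics of the system is;
- whether the seven nodal lines they resolved begin an infinite sequence.

The later work on these models that we know of concerns entanglement [6].

We answer all four questions, the third at linear order about the fluid at rest. Our methods have several precedents. Horizon formulas for isotropic transport appear in [7]. For anisotropic branes, one shear viscosity is known to be $s/4\pi$ times a ratio of horizon metric components [8–10], and our $\eta_{xz,xz}$ is of that type. Bulk viscosities were related to horizon data by Eling and Oz [11]. Donos, Kailidis and Pantelidou [12] and Demircik et al. [13] extracted transport from static variations of the background, the latter for magnetised plasmas. Those anisotropic results concern a symmetric stress tensor. The additions here are the full response of the non-symmetric tensor and the heat transport that accompanies broken boosts.

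Section 2 defines the models and sets up the response theory. Section 3 treats the nodal lines. Section 4 derives the transport coefficients, their limits and the hydrodynamic modes. The main results are equations (3.2), (4.8), (4.9), (4.11) and (4.13).

## 2 Holographic model

### 2.1 Action and equations of motion

With the AdS radius set to one, we take

$$
S=\frac1{16\pi G_N}\int d^5x\sqrt{-G}\Big[R-(\partial\phi)^2-\frac{Y(\phi)}6H^2-V(\phi,\mathcal B)-\frac{Z(\phi)}4F^2\Big], \tag{2.1}
$$

where $H=dB$ and $\mathcal B=B_{mn}B^{mn}$. Define $X=2\,\partial V/\partial\mathcal B$. We assume that $X,Y,Z>0$, that $Y(0)=1$, and that $\phi$ and $B$ are dual to operators of dimension three. The model of [1] is the case

$$
Y=Z=1,\qquad V=-12-3\phi^2+\phi^4+\big(\tfrac12+8\phi^2\big)\mathcal B+\tfrac{17}{26}\mathcal B^2 . \tag{2.2}
$$

The phase of the complex scalar used there decouples from everything below.

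The equilibrium states are black branes,

$$
ds^2=d\rho^2-fg\,dt^2+h\,(dx^2+dy^2)+g\,dz^2,\qquad B_{xy}=B(\rho),\qquad \phi=\phi(\rho). \tag{2.3}
$$

They were constructed numerically for (2.2) in [1], whose radial coordinate is $r=e^{-\rho}$. We take such a solution as given, with $b>0$. As $\rho\to\infty$,

$$
f\to1,\qquad g,h\simeq e^{2\rho},\qquad B\simeq be^{\rho},\qquad \phi\simeq Me^{-\rho}.
$$

A subscript $H$ denotes a horizon value. Near the horizon $\sqrt{fg}\simeq2\pi T(\rho-\rho_H)$, and the entropy density is $s=h_H\sqrt{g_H}/4G_N$. We write

$$
\mathcal V=\sqrt f\,gh,\qquad q=B/h .
$$

We need three consequences of the field equations:

$$
\Big(\frac{\mathcal VYB'}{h^2}\Big)'=\frac{\mathcal VXB}{h^2},\qquad
\frac{\mathcal Vf'}{f}=16\pi G_NTs,\qquad
\Big(\log\frac gh\Big)'=\frac{2YBB'}{h^2}. \tag{2.4}
$$

The first is the two-form equation. For the others, use $R^\mu{}_\mu=-(\mathcal V(\log|G_{\mu\mu}|)')'/2\mathcal V$, with no sum on $\mu$. The Einstein equation $R^t{}_t=R^z{}_z$ makes $\mathcal Vf'/f$ constant, and the horizon fixes its value. The equation for $R^x{}_x-R^z{}_z$ reads

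$$
\tfrac12\Big(\mathcal V\big(\log\tfrac gh\big)'\Big)'=\frac{\mathcal V(YB'^2+XB^2)}{h^2}=\Big(\frac{\mathcal VYBB'}{h^2}\Big)' .
$$

Integrating from the horizon, where $\mathcal V=0$, gives the third relation.

The middle expression above is positive. Hence $B^2$ and $g/h$ increase outwards, as does $f$. Also $B_H\neq0$, since otherwise regularity would force $B\equiv0$. At every finite $\rho$ we therefore have

$$
B>0,\qquad g<h . \tag{2.5}
$$

### 2.2 Types of solution

At $T=0$ we have $f=1$. For the model (2.2), the infrared behaviour as $\rho\to-\infty$ is [1]

$$
g\simeq g_*e^{\alpha\rho},\qquad h\simeq h_*e^{\beta\rho},\qquad q^2\to q_*^2=\frac{\alpha-\beta}{2\beta}, \tag{2.6}
$$

up to irrelevant corrections that decay exponentially in $\rho$. In the topological phase $\alpha=2\beta=\sqrt{94/13}$. At the critical point $\beta/\alpha\simeq0.745$, and in the trivial phase $\alpha=\beta$.

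### 2.3 Sources for the stress tensor

The conserved stress tensor is $T^{\mu\nu}=\tilde T^{\mu\nu}+2\mathcal O^{\mu\lambda}b^\nu{}_\lambda$, where $\tilde T$ and $\mathcal O$ are conjugate to the boundary metric and to $b$ [1]. Make the substitution

$$
dx^\nu\to dx^\nu+\epsilon^\nu{}_\mu(t)\,dx^\mu \tag{2.7}
$$

in both the metric and $b$. The generating functional changes by

$$
\tfrac12\tilde T^{\mu\nu}\delta g_{\mu\nu}+\mathcal O^{\mu\nu}\delta b_{\mu\nu}=T^\mu{}_\nu\,\epsilon^\nu{}_\mu ,
$$

so $\epsilon$ is the source of $T$. For constant $\epsilon$ the substitution is a coordinate change. It therefore produces an exact static bulk solution for every component of $T$.

We impose (2.7) as a Dirichlet condition at a cutoff $\rho_c\to\infty$, with ingoing conditions at the horizon [14]. Counterterms add only real local terms that are even in $\omega$. These drop out of every transport coefficient below.

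Write the response as $\delta\langle O_A\rangle=\mathcal G_{AB}(\omega)\epsilon_B$. The viscosities are $\eta_{AB}=\lim_{\omega\to0}\operatorname{Im}\mathcal G_{AB}/\omega$.

Consider a closed set of fluctuations $u^I(\rho)e^{-i\omega t}$, with radial momenta $\pi_I$ computed from $16\pi G_NS$. The radial equations are real and depend only on $\omega^2$. The Wronskian $\Omega(u,\tilde u)=u^I\tilde\pi_I-\pi_I\tilde u^I$ is thus independent of $\rho$. If $u_A$ is the ingoing solution with unit source $\epsilon_A$, then at the cutoff

$$
\Omega(u_A,u_B)=16\pi G_N(\mathcal G_{AB}-\mathcal G_{BA}),\qquad
\Omega(\bar u_A,u_B)=16\pi G_N(\mathcal G_{AB}-\bar{\mathcal G}_{BA}).
$$

Suppose the kinetic term is $-\mathcal VK_{IJ}\,\partial u^I\!\cdot\partial u^J$, with $K$ finite and positive at the horizon. The ingoing condition $u'=-i\omega u/\sqrt{fg}$ then gives $\pi_I=8iG_Ns\,\omega K_{IJ}u^J$ there. The first Wronskian vanishes, so $\mathcal G$ is symmetric. The second gives

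$$
\eta_{AB}=\frac s{2\pi}\,K_{IJ}\,u_A^Iu_B^J\Big|_{H,\ \omega=0}. \tag{2.8}
$$

The ingoing Frobenius solutions are analytic in $\omega$ near zero. Hence $u_A$ in (2.8) is the regular static solution with the given source, whenever that solution is unique.

### 2.4 The vector channel

The action and background are invariant under $z\to-z$. They are also invariant under $x\to-x$ or $y\to-y$ combined with $B\to-B$. These symmetries forbid Hall coefficients and decouple $\delta G_{xm},\delta B_{my}$, with $m\in\{t,\rho,z\}$, from all other fluctuations.

We parametrise these components by one-forms $a$ and $c$:

$$
dx\to dx+a \ \text{ in the metric},\qquad B\,dx\wedge dy\to\big(B\,(dx+a)+c\big)\wedge dy .
$$

This is a Kaluza–Klein ansatz along $x$. The Ricci scalar acquires the term $-\frac h4(da)^2$, where $(da)^2=(da)_{mn}(da)^{mn}$. The field strength $H$ acquires $(B\,da+dc)\wedge dy$, and $\mathcal B$ acquires $2c^2/h$. The quadratic Lagrangian is therefore

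$$
\mathcal L_2=-\mathcal V\Big[\frac h4(da)^2+\frac Y{2h}(B\,da+dc)^2+\frac Xh\,c^2\Big]. \tag{2.9}
$$

## 3 Fermion spectral functions

### 3.1 Fermion equations of motion

We use the probe fermions of [1] in the model (2.2) at $T=M=0$, with mass $|m|<1/2$ and two-form coupling $\Lambda$. At $\omega=k_z=0$ and in-plane momentum $k>0$, the eigenvalues of the Green's function are $\lim_{\rho\to\infty}e^{2m\rho}\xi$, where [1]

$$
\xi'+2m\xi=-2s_1s_2\Lambda q\,(\xi^2+1)+\frac{s_1k}{\sqrt h}(\xi^2-1),\qquad s_1,s_2=\pm1 .
$$

Setting $\xi=s_1s_2\psi_2/\psi_1$ makes this linear. With Pauli matrices $\tau_i$,

$$
\psi'=\Big(m\tau_3+2i\Lambda q\,\tau_2-\frac{s_2k}{\sqrt h}\,\tau_1\Big)\psi . \tag{3.1}
$$

A nodal line is a pole in $k$. It occurs when the solution $\psi_{\rm IR}$ that decays as $\rho\to-\infty$ is proportional to the source-free solution $\psi_{\rm UV}\simeq e^{-m\rho}(0,1)^{\mathsf T}$. The matrix in (3.1) is traceless, so $\Delta_{s_2}(k)=\det(\psi_{\rm IR},\psi_{\rm UV})$ is independent of $\rho$. The nodal lines are the zeros of $\Delta_\pm$.

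### 3.2 The infinite tower

Suppose $\nu^2\equiv4\Lambda^2q_*^2-m^2>0$. We show that there are infinitely many nodal lines. Their radii $K_n$, counted inwards, eventually alternate between $s_2=\pm1$ and obey

$$
\boxed{\ \lim_{n\to\infty}\frac{K_{n+1}}{K_n}=\exp\Big(-\frac{\pi\beta}{4\nu}\Big)\ } \tag{3.2}
$$

The real matrix $\mathsf M=m\tau_3+2i\Lambda q_*\tau_2$ satisfies $\mathsf M^2=-\nu^2$ and anticommutes with $\tau_1$. In particular, $e^{\mathsf M\rho}$ is bounded and has unit determinant. By Grönwall's inequality, $e^{-\mathsf M\rho}\psi$ is nearly constant on any interval where the rest of the matrix in (3.1) has small integrated norm.

Define $\rho_k$ by $k=\sqrt{h_*}\,e^{\beta\rho_k/2}$. We evaluate $\Delta_\pm$ at $\rho=\rho_k/2$ as $k\to0$.

*Ultraviolet side.* At any fixed $\rho_1$, $\psi_{\rm UV}$ is continuous in $k$. On $[\rho_k/2,\rho_1]$ the $k$-dependent term integrates to $O(\sqrt k)$, and $q-q_*$ is integrable at $-\infty$. So $e^{-\mathsf M\rho}\psi_{\rm UV}$ at $\rho_k/2$ tends to a real vector $e_{\rm UV}\ne0$, independent of $s_2$.

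*Infrared side.* In the variable $\hat\rho=\rho-\rho_k$, equation (3.1) tends to

$$
\partial_{\hat\rho}\Psi=\big(\mathsf M-s_2e^{-\beta\hat\rho/2}\tau_1\big)\Psi .
$$

At large negative $\hat\rho$ the $\tau_1$ term dominates uniformly in $k$, and outward evolution contracts nearby directions onto that of the decaying solution. Suitably normalised, $\psi_{\rm IR}$ therefore converges at fixed $\hat\rho$ to the decaying solution $\Psi_{s_2}$ of the limiting equation.

The $\tau_1$ term is integrable as $\hat\rho\to+\infty$, so $e^{-\mathsf M\hat\rho}\Psi_+$ tends to a real vector $e_{\rm IR}\neq0$. Because $\mathsf M$ anticommutes with $\tau_1$, we may take $\Psi_-=\mathsf M\Psi_+$. The Grönwall estimate carries these limits out to $\rho=\rho_k/2$.

*Matching.* For some constants $C$ and $\delta$,

$$
\begin{aligned}
\Delta_+&=\det(e^{-\mathsf M\rho_k}e_{\rm IR},\,e_{\rm UV})+o(1)=C\sin(\nu\rho_k+\delta)+o(1),\\
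\Delta_-&=\det(\mathsf Me^{-\mathsf M\rho_k}e_{\rm IR},\,e_{\rm UV})+o(1)=-\nu C\cos(\nu\rho_k+\delta)+o(1).
\end{aligned}
$$

Here $C\ne0$, since $e_{\rm IR}$ and $\mathsf Me_{\rm IR}$ span $\mathbb R^2$. The estimates are uniform for $k$ in a narrow complex sector. By Hurwitz's theorem, for small $k$ there is exactly one zero near each zero of the sine or cosine, and it is real by conjugation symmetry. The zeros thus alternate, with limiting spacing $\pi/2\nu$ in $\rho_k$. This proves (3.2).

For the values $m=-1/4$ and $\Lambda=1$ of [1], we have $\nu=\sqrt{31}/4$. The exponent is then $\pi\sqrt{47/806}\simeq0.759$, about 3% below the value $0.782$ fitted in [1] to the outermost lines. The alternation was seen numerically in [1, 4, 5]. Related families of Fermi surfaces occur at finite density in electron stars [15].

## 4 Transport

### 4.1 Conductivity

The membrane argument [1, 7] gives the DC conductivities

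$$
\sigma_{xx}=\frac{Z\sqrt g}{16\pi G_N}\bigg|_H,\qquad \sigma_{zz}=\frac{Zh}{16\pi G_N\sqrt g}\bigg|_H . \tag{4.1}
$$

We quote them because the ratio $g_H/h_H=\sigma_{xx}/\sigma_{zz}$ reappears below.

### 4.2 Thermal conductivity

Boosts along $z$ are unbroken, which fixes $\kappa_{zz}=is/\omega$ [1]. For $\kappa_{xx}$ we use the source $dt\to dt+\epsilon\,dx$, which couples to minus the energy current $J=T^{x0}$. The Kubo formula is

$$
J(\omega)-J_{\rm eq}=-i\omega T\kappa_{xx}(\omega)\,\epsilon ,
$$

where $J_{\rm eq}$ is the response at $\omega=0$, $k\to0$.

#### 4.2.1 Holographic computation

Let $E_a=a_t'-\dot a_\rho$ and $E_c=c_t'-\dot c_\rho$. The relevant part of (2.9) is

$$
\mathcal L_2=\frac1{\sqrt f}\Big[\frac{h^2}2E_a^2+Y(BE_a+E_c)^2+Xc_t^2\Big]-\sqrt f\,gX\,c_\rho^2 .
$$

The radial momenta of $c_t$ and $a_t$ are

$$
\mathcal E=\frac{2Y}{\sqrt f}(BE_a+E_c),\qquad \Pi=\frac{h^2}{\sqrt f}E_a+B\mathcal E .
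$$

The equations of motion are

$$
\Pi'=\dot\Pi=0,\qquad \mathcal E'=\frac{2Xc_t}{\sqrt f},\qquad \dot{\mathcal E}=2\sqrt f\,gXc_\rho . \tag{4.2}
$$

Eliminating $E_a$ and $c$ from the definition of $\mathcal E$ gives

$$
\frac1{\sqrt f}\Big(\frac{\sqrt f}X\mathcal E'\Big)'+\frac{\omega^2}{fgX}\mathcal E=\Big(\frac1Y+2q^2\Big)\mathcal E-\frac{2B}{h^2}\Pi . \tag{4.3}
$$

The source fixes $(a_t,c_t)=\epsilon\,(fg/h)(-1,B)$ at the cutoff. Up to local terms, the momentum density and energy current are then

$$
T^{0x}=\frac\Pi{16\pi G_N},\qquad J=\frac{fg}{h}\,\frac{\Pi-B\mathcal E}{16\pi G_N}\bigg|_{\rho_c}.
$$

Two static solutions determine the low-frequency response.

**The brane at rest.** The coordinate change $t\to t+\epsilon x$ gives

$$
(a_t,c_t)=\epsilon\frac{fg}h(-1,B),\qquad \mathcal E=\frac{2\epsilon\mathcal VYB'}{h^2},\qquad \Pi=-16\pi G_NTs\,\epsilon , \tag{4.4}
$$

where we used (2.4). Any static source $\epsilon(x)$ arises from $t\to t+\int\epsilon\,dx$. Hence (4.4) is the solution that defines $J_{\rm eq}$.

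**The moving brane.** A fluid with velocity $v$ and no sources has $a_t=c_t=0$ at the cutoff. At the horizon it has $a_t=-v$ and $c_t=0$. Then $\mathcal E=\Pi W$, where

$$
-\frac1{\sqrt f}\Big(\frac{\sqrt f}XW'\Big)'+\Big(\frac1Y+2q^2\Big)W=\frac{2B}{h^2},\qquad W'(\rho_H)=W'(\rho_c)=0 . \tag{4.5}
$$

The operator on the left is positive, so $W$ is unique. By (2.5) and the maximum principle, $W>0$.

Define the in-plane momentum susceptibility by $T^{0x}=\chi v$. We have $v=\int E_a\,d\rho$ and $E_a=\sqrt f\,\Pi(1-BW)/h^2$. Also, (2.4) gives $16\pi G_NTs\sqrt f\,d\rho=gh\,df$. Therefore

$$
\frac{Ts}\chi=\int_0^1df\;\frac gh\,(1-BW). \tag{4.6}
$$

Now take the Wronskian of (4.4) with the moving solution. It equals $-16\pi G_N\epsilon J$ at the cutoff and $-16\pi G_N\epsilon Tsv$ at the horizon. So the moving brane carries the current

$$
J=Ts\,v. \tag{4.7}
$$

**The low-frequency limit.** At $\omega\neq0$, equation (4.2) forces $\Pi=0$. The limit $\omega\to0$ of the ingoing solution is the unique regular static solution with $\Pi=0$ and the given source. This is the sum of (4.4) and a moving brane with $\chi v=Ts\,\epsilon$. Local terms depend only on the source, so

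$$
J-J_{\rm eq}\to\frac{(Ts)^2}\chi\,\epsilon,\qquad \mathcal E_H\to16\pi G_NTs\,W_H\,\epsilon .
$$

For the dissipative part, note that $16\pi G_N\operatorname{Im}(\bar\epsilon J)=-\operatorname{Im}(\bar c_t\mathcal E)$. By (4.2) and (4.3) this is independent of $\rho$. At the horizon $c_t=-i\omega\mathcal E/(2X\sqrt g)$, so it equals $-\omega|\mathcal E_H|^2/(2X_H\sqrt{g_H})$. The real part of $J/\epsilon$ is even in $\omega$. We conclude that

$$
\boxed{\ \kappa_{xx}(\omega)=\frac{Ts^2}\chi\Big(\frac i\omega+\pi\delta(\omega)\Big)+\kappa_0+O(\omega),\qquad \kappa_0=2\pi Ts\,\frac{hW^2}X\bigg|_H>0\ } \tag{4.8}
$$

#### 4.2.2 Bounds on the Drude weight

Equation (4.5) is the Euler–Lagrange equation of a convex functional. Multiplying (4.5) by $\sqrt f\,W$ and integrating shows that the minimum of this functional is (4.6):

$$
\frac{Ts}\chi=\min_W\int_0^1df\;gh\Big[\frac{(1-BW)^2}{h^2}+\frac{W^2}{2Y}+\frac{W'^2}{2X}\Big].
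$$

The trial function $W=0$ gives an upper bound. For a lower bound, drop the last term. By Cauchy–Schwarz the other two sum to at least $1/(h^2+2YB^2)$. Together with (2.5), this gives

$$
\boxed{\ \int_0^1\frac gh\,\frac{df}{1+2Yq^2}\ \le\ \frac{Ts}\chi\ \le\ \int_0^1\frac gh\,df\ <\ 1\ } \tag{4.9}
$$

The in-plane Drude weight $\pi Ts^2/\chi$ is thus smaller than the out-of-plane weight $\pi s$ at every temperature.

#### 4.2.3 Comparison with earlier work

Ref. [1] instead finds the weight

$$
\frac\pi T\Big[Ts+4b^2\langle\mathcal O^{0y}\mathcal O^{0y}\rangle_R(\omega\to0)\Big],
$$

which diverges as $1/T$. The difference lies in the static correlator subtracted in the Kubo formula, taken there to be $-p$, with $p$ the pressure.

That correlator is minus the second variation with respect to $g_{tx}$, at fixed $g_{xx}$ and $b_{xy}$. The map $t\to t+\epsilon x$ leaves the generating functional and $b_{xy}$ unchanged, but shifts $g_{xx}$ by $-\epsilon^2$. The static value is therefore

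$$
-\langle\tilde T^{xx}\rangle=-p+2b\langle\mathcal O^{xy}\rangle ,
$$

and the bracket above needs the extra term $-2b\langle\mathcal O^{xy}\rangle$.

The formulas of [1] confirm this. At $T=0$ the solution (4.4) has $\Pi=0$, so the gauge-invariant variable of [1] is $\mathcal Z\propto g/h=1-b^2r^2+\dots$ at zero frequency. Inserting this into the correlator formula of [1] gives

$$
4b^2\langle\mathcal O^{0y}\mathcal O^{0y}\rangle_R=2b\langle\mathcal O^{xy}\rangle .
$$

The extra term thus cancels the $1/T$ divergence exactly. The results of [1] for $\operatorname{Re}\kappa_{xx}$ at $\omega\ne0$ are unaffected.

### 4.3 Shear viscosity

The mode $\delta G_{xy}/h$ is a massless scalar with $K=1/2$. Its regular static solution is constant, so (2.8) recovers $\eta_{xy,xy}=s/4\pi$.

The operators $T^{xz}$ and $T^{zx}$ are dual to $a_z$ and $c_z$. For these, (2.9) becomes

$$
\mathcal L_2=-\frac{\mathcal V}g\Big[\frac h2(\partial a_z)^2+\frac Yh(B\,\partial a_z+\partial c_z)^2+\frac Xhc_z^2\Big].
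$$

With $Q=\mathcal VY(Ba_z'+c_z')/gh$, the static equations are

$$
\Big(\frac{\mathcal Vh}g\,a_z'+2BQ\Big)'=0,\qquad Q'=\frac{\mathcal VX}{gh}\,c_z .
$$

The strain $x\to x+\epsilon z$ sources $T^{zx}$, and $z\to z+\epsilon x$ sources $T^{xz}$. Per unit $\epsilon$ they give

$$
(a_z,c_z)_{zx}=(1,0),\qquad (a_z,c_z)_{xz}=\frac gh\,(1,-B). \tag{4.10}
$$

The first is clearly a solution. The second has $Q=-\mathcal VYB'/h^2$, and the two static equations then follow from the third and first relations in (2.4).

Both solutions are regular, and they are unique. Indeed, integrating by parts shows that a regular static solution with no sources has zero action. Each term in the bracket is non-negative, so that solution vanishes.

The kinetic form is

$$
K=\frac h{2g}\,a_z^2+\frac Y{gh}(Ba_z+c_z)^2 .
$$

Substituting (4.10) into (2.8) gives

$$
\boxed{\ \eta_{xz,zx}=\frac s{4\pi},\qquad \eta_{xz,xz}=\frac s{4\pi}\frac gh\bigg|_H,\qquad \eta_{zx,zx}=\frac s{4\pi}\frac hg\big(1+2Yq^2\big)\bigg|_H\ } \tag{4.11}
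$$

The first equality holds for every $T$, $M$ and $b$, and for every model in the class (2.1). The small low-temperature deviation seen in [1] must therefore be numerical, a possibility raised there. By (2.5) and (4.1),

$$
\eta_{xz,xz}<\frac s{4\pi}<\sqrt{\eta_{xz,xz}\,\eta_{zx,zx}},\qquad \frac{4\pi\eta_{xz,xz}}s=\frac{\sigma_{xx}}{\sigma_{zz}} . \tag{4.12}
$$

One diagonal viscosity always lies below $s/4\pi$, while the geometric mean of the two always lies above it. The last relation has an analogue in holographic Weyl semimetals [9].

### 4.4 Bulk viscosity

Three viscosities remain. They describe the response to the diagonal strains $\epsilon_{ij}=\mathrm{diag}(\epsilon_\perp,\epsilon_\perp,\epsilon_z)$, with trace $\theta=2\epsilon_\perp+\epsilon_z$.

Here we assume that the brane is non-degenerate. This means that it depends smoothly on $s$, and that this channel has no source-free static deformation at fixed $s$.

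Appendix A shows that (2.8) applies, with

$$
K=\tfrac16\big(\delta\log\tfrac gh\big)^2+\delta\phi^2+\frac{Y\delta B^2}{h^2}.
$$

It also shows that the relevant static solution is the strained brane whose entropy density is $s(1-\theta)$.

Let $D=s\,\partial_s$ at fixed $M$ and $b$. At the horizon this solution has

$$
\delta\log h=\ell\equiv2\epsilon_\perp-\theta D\log h_H,\qquad \delta\phi=-\theta D\phi_H,\qquad \frac{\delta B}h=q_H\ell-\theta Dq_H .
$$

The horizon area $h\sqrt g$ is unchanged, so $\delta\log(g/h)=-3\ell$. Hence

$$
\boxed{\ \eta_{ij,kl}\,\epsilon_{ij}\epsilon_{kl}=\frac s{2\pi}\Big[\frac32\ell^2+Y_H\big(q_H\ell-\theta Dq_H\big)^2+\theta^2(D\phi_H)^2\Big]\ } \tag{4.13}
$$

For $b=0$ and an isotropic strain, $\ell=0$ and this reduces to the formula of [11].

For a traceless strain, write the left-hand side as $2\eta_0\,\epsilon_{ij}\epsilon_{ij}$. Then

$$
\eta_0=\frac s{4\pi}\Big(1+\frac23Y_Hq_H^2\Big).
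$$

Comparison with (4.11) gives a relation that contains no bulk quantities:

$$
\eta_{xz,xz}\,\eta_{zx,zx}=\frac s{4\pi}\Big(3\eta_0-\frac s{2\pi}\Big). \tag{4.14}
$$

### 4.5 Low and high temperatures

**Low temperature.** Consider the topological phase or the critical point. We make the standard assumption that the near-horizon region tends to a black brane in the scaling geometry (2.6). Then $g_H\propto T^2$ and $h_H\propto T^{2\beta/\alpha}$, while $q_H$ and $\phi_H$ tend to constants. This agrees with the entropy and conductivities found numerically in [1].

The viscosities follow directly from (4.11). In the scaling region the integrands in (4.9), taken with respect to $\rho$, fall off as $e^{-2\beta\rho}$. Both bounds are thus dominated by the horizon region, and $Ts/\chi\sim g_H/h_H$. In the same region (4.5) becomes independent of $T$ when written for $h_HW$ as a function of $\rho-\rho_H$, so $W_H\propto1/h_H$. The resulting powers are:

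| Quantity | General | Topological phase of (2.2) |
|---|---|---|
| $\eta_{xz,xz}/s$ | $T^{2-2\beta/\alpha}$ | $T$ |
| $\eta_{zx,zx}/s$ | $T^{2\beta/\alpha-2}$ | $1/T$ |
| $\chi$ | $T^{4\beta/\alpha}$ | $T^2$ |
| Drude weight $\pi Ts^2/\chi$ | $T^3$ | $T^3$ |
| $\kappa_0$ | $T^2$ | $T^2$ |

**High temperature.** For $M=0$ and $b\ll T$, appendix B gives

$$
q_H=\frac{\Gamma(1/4)^2}{4\pi^{3/2}}\,\frac bT .
$$

To order $q_H^2$,

$$
\frac{4\pi\eta_{xz,xz}}s=1-\Big(\frac4\pi-1\Big)q_H^2,\qquad
\frac{4\pi\eta_{zx,zx}}s=1+\Big(\frac4\pi+1\Big)q_H^2,
$$

$$
\frac{Ts}\chi=1-\frac2\pi q_H^2,\qquad \kappa_0=\frac{s\,q_H^2}{2\pi T}. \tag{4.15}
$$

### 4.6 Hydrodynamic modes

We now linearise about the fluid at rest, as is done for isotropic fluids without boosts in [16]. Define $T$ by the energy density and $v_j$ by the momentum density. The symmetries of section 2.4 allow

$$
T^{0j}=\chi_jv_j,\qquad T^{i0}=Ts\,v_i-\kappa_i\partial_iT,\qquad T^{ij}=p\,\delta^{ij}-\eta_{ij,kl}\partial_kv_l ,
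$$

with no sums in the first two expressions. Matching to section 4.2 gives $\chi_j=(\chi,\chi,Ts)$ and $\kappa_i=(\kappa_0,\kappa_0,0)$.

Since $T^{xy}=T^{yx}$, the viscosity tensor has one component of helicity two, three of helicity one and three of helicity zero. All seven were computed above. At zero density, charge diffuses independently with the conductivities (4.1).

Take $\vec k=(k_x,0,k_z)$ and define

$$
\Gamma[v]=\frac{\eta_{ij,ln}\,k_iv_jk_lv_n}{\sum_j\chi_jv_j^2}.
$$

The ideal conservation equations preserve the norm $\sum_j\chi_j|v_j|^2+(\partial_Ts)|\delta T|^2$. We treat dissipation by first-order perturbation theory in this norm.

There are two shear modes, $\omega=-i\Gamma[v]$, with $v=(0,1,0)$ and $v=(k_z,0,-k_x)$. The sound modes have $v_j=k_j/\chi_j$ and

$$
\omega=\pm v_s\sqrt{k_z^2+\frac{Ts}\chi k_x^2}-\frac i2\Big(\Gamma[v]+\frac{\kappa_0k_x^2}{T\partial_Ts}\Big),\qquad v_s^2=\frac{s}{T\partial_Ts}. \tag{4.16}
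$$

The speed $v_s$ computed in [1] is therefore the speed along $z$. By (4.9), sound in the plane of the nodal line is always slower. In the topological phase of (2.2) its speed vanishes as $\sqrt T$.

## 5 Discussion

A non-symmetric stress tensor has more viscosities than a symmetric one, but each extra component comes with its own linear coordinate transformation. These transformations supply the static solutions needed to express every viscosity through the background. Only $\chi$ and $\kappa_0$ require more, namely the static equation (4.5).

We have not constructed a model whose in-plane and out-of-plane electrical conductivities are both finite and non-zero at $T=0$, another problem raised in [1]. Equation (4.12) constrains such a model. Within the class (2.1), both conductivities can have such limits only if $\eta_{xz,xz}/s$ stays non-zero. No choice of $Z(\phi)$ achieves this when the infrared scaling is anisotropic.

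Natural extensions are to non-zero density, where charge and heat transport mix, and to non-linear flows.

## A The helicity-zero channel

We use the areal radius $\mathcal R=(h\sqrt g)^{1/3}$ as the radial coordinate. This is allowed because the null focusing equation makes $\mathcal R'/\sqrt{fg}$ non-increasing, and it tends to one at the boundary. Write

$$
ds^2=-Ue^{2\Phi}dt^2+\frac{d\mathcal R^2}U+\mathcal R^2\big[e^{-\Sigma/3}(dx^2+dy^2)+e^{2\Sigma/3}dz^2\big],
$$

where $\Sigma=\log(g/h)$ and all fields depend on $t$ and $\mathcal R$. Let $\varphi^I=(\Sigma,\phi,B)$ and $K_{IJ}=\mathrm{diag}(\frac16,1,Y/h^2)$. The reduced Lagrangian is

$$
\mathcal L=-3e^\Phi\partial_{\mathcal R}(\mathcal R^2U)-\mathcal R^3e^\Phi\Big[K_{IJ}\Big(U\partial_{\mathcal R}\varphi^I\partial_{\mathcal R}\varphi^J-\frac{\dot\varphi^I\dot\varphi^J}{Ue^{2\Phi}}\Big)+V\Big].
$$

Its radial momenta are

$$
p_U=-3\mathcal R^2e^\Phi,\qquad p_I=-2\mathcal R^3e^\Phi UK_{IJ}\partial_{\mathcal R}\varphi^J .
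$$

We must also impose the $t\mathcal R$ Einstein equation, $\dot U=-\frac23\mathcal RUK_{IJ}\dot\varphi^I\partial_{\mathcal R}\varphi^J$. For $\omega\ne0$ it linearises to

$$
p_U\,\delta U+p_I\,\delta\varphi^I=0. \tag{A.1}
$$

The $U$ equation determines $\partial_{\mathcal R}\delta\Phi$. Together with (A.1), it leaves a closed system for $\delta\varphi^I$.

The Wronskian is

$$
\Omega=\delta_1U\,\delta_2p_U+\delta_1\varphi^I\,\delta_2p_I-(1\leftrightarrow2).
$$

It is the radial component of the symplectic current. Under a diffeomorphism it changes by a total time derivative, which vanishes for modes of opposite frequency. We may therefore evaluate it at the boundary in the gauge of section 2.3, and at the horizon in the present gauge.

By (A.1), the terms containing $\delta\Phi$ cancel. The terms containing $\delta U$ are proportional to $\delta_1U\delta_2U$ and cancel on antisymmetrising. What remains is

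$$
\Omega=-2\mathcal R^3e^\Phi U\,\delta_1\varphi^I\,\delta_2\big(K_{IJ}\partial_{\mathcal R}\varphi^J\big)-(1\leftrightarrow2).
$$

At the horizon the term with $\delta K_{IJ}$ vanishes, because $U=0$ there. Since $\mathcal R^3e^\Phi U\partial_{\mathcal R}=\mathcal V\partial_\rho$, the argument leading to (2.8) applies.

Finally, take the brane with entropy density $s(1-\theta)$ and apply the constant strain. The result is a regular static solution with the required sources and an unchanged $\mathcal R_H$. We must check that it obeys (A.1).

The left-hand side of (A.1) is the Wronskian with the trivial solution $\delta\Phi=\text{constant}$, so it is independent of $\mathcal R$. It vanishes at the horizon, where $\delta U=p_I=0$. By non-degeneracy, this solution is the $\omega\to0$ limit of the ingoing one.

## B High-temperature expansion

At leading order $B$ is a probe on AdS–Schwarzschild, with $X=Y=1$. Set $w=1-f=(\pi T)^4/h^2$ and $\vartheta=w\partial_w$. The two-form equation becomes $16\,\vartheta\big((1-w)\vartheta B\big)=B$. Its regular solution is

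$$
B=B_H\,w^{-1/4}\,{}_2F_1\big(-\tfrac14,\tfrac34;1;1-w\big)=c_-w^{-1/4}+c_+w^{1/4}+\dots,
$$

with

$$
c_-=\frac{4\sqrt\pi\,B_H}{\Gamma(1/4)^2},\qquad c_+=\frac{\sqrt\pi\,B_H}{2\,\Gamma(3/4)^2},\qquad c_+c_-=\frac{B_H^2}\pi .
$$

The boundary condition $c_-=\pi Tb$ fixes $q_H=B_H/(\pi T)^2$.

The equation of motion implies

$$
B^2=\partial_w\big[16(1-w)^2(\vartheta B)^2-(1-w)B^2\big].
$$

Hence $\int_0^1B^2dw=4c_+c_-=4B_H^2/\pi$. By (2.4),

$$
\log\frac gh=\frac1{(\pi T)^4}\int_0^w\tilde w\,\partial_{\tilde w}B^2\,d\tilde w .
$$

At the horizon this equals $(1-4/\pi)q_H^2$, which gives the viscosities in (4.15).

At this order $B$ solves the homogeneous version of (4.5), and (4.4) supplies a particular solution. The combination that decays at the boundary is

$$
W=\frac{B+4(1-w)\vartheta B}{2(\pi T)^4}.
$$

Its horizon value gives $\kappa_0$. In (4.6), the integral of $\log(g/h)$ cancels the $\vartheta B$ term. This leaves

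$$
\frac{Ts}\chi=1-\frac1{2(\pi T)^4}\int_0^1B^2dw=1-\frac2\pi q_H^2 .
$$

## References

1. R. Rodgers, E. Mauri, U. Gürsoy and H. T. C. Stoof, *Thermodynamics and transport of holographic nodal line semimetals*, arXiv:2109.07187.
2. A. A. Burkov, M. D. Hook and L. Balents, Phys. Rev. B **84** (2011) 235126.
3. Y. Shao et al., Nature Phys. **16** (2020) 636.
4. Y. Liu and Y.-W. Sun, arXiv:1801.09357 and arXiv:1809.00513.
5. Y. Liu and X.-M. Wu, arXiv:2012.12602.
6. M. Baggioli, Y. Liu and X.-M. Wu, *Entanglement entropy as an order parameter for strongly coupled nodal line semimetals*, JHEP 05 (2023); X. Chen, X. Ji and Y.-W. Sun, arXiv:2602.01545.
7. P. Kovtun, D. T. Son and A. O. Starinets, hep-th/0405231; N. Iqbal and H. Liu, arXiv:0809.3808.
8. A. Rebhan and D. Steineder, arXiv:1110.6825; S. Jain, R. Samanta and S. P. Trivedi, arXiv:1506.01899.
9. K. Landsteiner, Y. Liu and Y.-W. Sun, arXiv:1604.01346.
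10. M. Baggioli, S. Cremonini, L. Early, L. Li and H.-T. Sun, arXiv:2304.01807.
11. C. Eling and Y. Oz, arXiv:1103.1657.
12. A. Donos, P. Kailidis and C. Pantelidou, arXiv:2208.05911.
13. T. Demircik, D. Gallegos, U. Gürsoy, M. Järvinen and R. Lier, arXiv:2311.00042 and arXiv:2402.12224.
14. D. T. Son and A. O. Starinets, hep-th/0205051.
15. S. A. Hartnoll, D. M. Hofman and D. Vegh, arXiv:1105.3197; N. Iqbal, H. Liu and M. Mezei, arXiv:1105.4621.
16. C. Hoyos, B. S. Kim and Y. Oz, arXiv:1304.7481; J. de Boer, J. Hartong, N. A. Obers, W. Sybesma and S. Vandoren, arXiv:1710.06885.
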